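\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\ot}{\otimes}

\begin{document}

\title[A short proof of the categorical $S^4$-formula]
{A short proof of Radford's $S^4$-formula for finite tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Etingof, Nikshych and
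Ostrik that a finite tensor category admits an isomorphism of tensor functors
$V^{**}\to D\ot{}^{**}V\ot D^{-1}$, where $D$ is its distinguished invertible
object. We define $D$ by requiring $\Hom(D,I)$ to be dual to $\Hom(I,\be)$ for
injective $I$. Four duality adjunctions and the Yoneda lemma then produce the
isomorphism, and the same computation shows that $D$ is invertible. We also
check that $D$ agrees with the object in the original definition.
\end{abstract}

\maketitle

\section{Introduction}

Radford \cite{R} proved that the antipode $S$ of a finite dimensional Hopf
algebra $H$ satisfies
\[
S^4(h)=a^{-1}(\alpha\rightharpoonup h\leftharpoonup\alpha^{-1})a,\qquad h\in H,
\]
for certain canonical grouplike elements $a\in H$ and $\alpha\in H^*$. Versions
for quasi-Hopf algebras \cite{HN} and weak Hopf algebras \cite{N} led Etingof
and Ostrik \cite{EO} to conjecture a formula valid in every finite tensor
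category $\C$. It was established by Etingof, Nikshych and Ostrik
\cite[Theorem 3.3]{ENO}: there is an isomorphism of tensor functors
\[
\delta:\ ?^{**}\longrightarrow D\ot{}^{**}?\ot D^{-1},
\]
where $D$ is the distinguished invertible object of $\C$.

The proof in \cite{ENO} rests on a fundamental theorem for Hopf bimodules in
the Deligne square of $\C$. Other approaches were found by Douglas,
Schommer-Pries and Snyder \cite{DSS}, through framed field theories, and by
Shimizu \cite{Sh1}, through categories of functors. The simplest general proof
known to us is due to Fuchs, Schaumann and Schweigert \cite{FSS}; see also
\cite{SS} and \cite[Section 3]{Sh2}. There one describes the Nakayama functor
of $\C$ by a (co)end, proves that it intertwines functors with their double
adjoints in a coherent way, and deduces that it is a twisted bimodule functor.
Its value at $\be$ is invertible because $\C$ is self-injective, which is a
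separate theorem of \cite{EO}.

In this paper we prove the formula (Theorem~\ref{main}) without any of these
steps. We need one object in place of the Nakayama functor, and we use no
(co)ends, module categories or results on the structure of finite tensor
categories. Write $\vee$ for the dual vector space. By linear algebra there is
an object $D$ with $\Hom(D,I)\cong\Hom(I,\be)^\vee$ naturally in the injective
object $I$. Hence
\begin{align*}
\Hom(D\ot V,I)&\cong\Hom(D,I\ot V^*)\cong\Hom(I\ot V^*,\be)^\vee\\
&\cong\Hom(I,V^{**})^\vee\cong\Hom(V^{***}\ot I,\be)^\vee\\
&\cong\Hom(D,V^{***}\ot I)\cong\Hom(V^{****}\ot D,I),
\end{align*}
and so $V^{****}\ot D\cong D\ot V$. Each of the four adjunctions in this chain
contributes one star. The isomorphism respects tensor products because the
factors of a product can be carried along the chain one at a time. The first
half of the chain shows that $D$ is invertible.

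The closest predecessor of this argument is due to Schaumann
\cite[Proposition 4.8]{Sc}, who wrote down such a chain for fusion categories,
starting from the composition pairing of $\Hom(\be,X)$ with $\Hom(X,\be)$. A
graphical proof for fusion categories, going back to Hagge and Hong, is given
in \cite{B}. The composition pairing is degenerate when $\C$ is not semisimple.
Its replacement here is the classical Nakayama duality, which also underlies
the theory of modified traces \cite{GKP, SW}. The cyclic rotation of morphisms
used below is standard as well; compare \cite{BD, HKS}. What we add is the
observation that the semisimple chain survives when the test object is
injective and Nakayama duality is applied at $\be$ alone, and that it then
proves the whole theorem, including the invertibility of $D$.

Section~\ref{object} fixes notation and defines $D$.
Section~\ref{construction} contains the proof of the formula. In
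Section~\ref{comparison} we verify directly that $D$ is the distinguished
invertible object of \cite{ENO} and of \cite{EO}. No result of either paper is
used anywhere.

\medskip
{\bf Remark.} In Sections~\ref{object} and \ref{construction} the ground field
is arbitrary and the unit object need not be simple. Like
\cite[Theorem 3.3]{ENO}, our theorem asserts the existence of $\delta$. We do
not compare our isomorphism with the particular one built in \cite{ENO}.

\section{The distinguished object via injectives}
\label{object}

Let $k$ be a field and let $\C$ be a finite tensor category over $k$. Thus $\C$
is a rigid monoidal $k$-linear category which, as a linear category, we may
identify with the category of finite dimensional left modules over a finite
dimensional algebra $R$. The dual $V^*$ comes with morphisms
$\ev_V:V^*\ot V\to\be$ and $\coev_V:\be\to V\ot V^*$. The functors $?^*$ and
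${}^*?$ are mutually inverse anti-equivalences of $\C$. We suppress the
associativity and unit constraints and the canonical isomorphisms
$(V\ot W)^*\cong W^*\ot V^*$, $\be^*\cong\be$ and
$({}^*V)^*\cong V\cong{}^*(V^*)$.

Duality gives an isomorphism, natural in all four variables,
\begin{equation}
\label{move}
\begin{gathered}
\Hom(U^*\ot X\ot V,\,Y)\cong\Hom(X,\,U\ot Y\ot V^*),\\
f\mapsto(\id_U\ot f\ot\id_{V^*})\circ(\coev_U\ot\id_X\ot\coev_V).
\end{gathered}
\end{equation}
We call this isomorphism, or its inverse, a \emph{left move} if $V=\be$ and a
\emph{right move} if $U=\be$. The formula, together with
$\coev_{V\ot W}=(\id_V\ot\coev_W\ot\id_{V^*})\circ\coev_V$, yields two rules:
\begin{enumerate}
\item[(i)] a left move commutes with a right move, and their composite is
\eqref{move};
\item[(ii)] moving a tensor product is the same as moving its factors one after
the other.
\end{enumerate}

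Let $\I\subset\C$ be the full subcategory of injective objects. The functors
$V\ot{}?$ and $?\ot V$ have adjoints on both sides, which are functors of the
same kind. So they are exact, and as right adjoints of exact functors they
preserve $\I$.

\begin{definition}
\label{defD}
Put $D=\Hom_R(R^\vee,\be)$. This is a left $R$-module through the right action
of $R$ on $R^\vee$, and hence an object of $\C$.
\end{definition}

\begin{lemma}
\label{yoneda}
{\rm(a)} For $X,Y\in\C$, every natural transformation $\Hom(Y,?)\to\Hom(X,?)$
of functors on $\I$ is given by composition with a unique morphism $X\to Y$.
In particular, natural isomorphisms come from isomorphisms.

{\rm(b)} There is an isomorphism, natural in $I\in\I$,
\begin{equation}
\label{pairing}
\Hom(D,I)\cong\Hom(I,\be)^\vee.
\end{equation}
\end{lemma}

\begin{proof}
The injective modules are the direct summands of finite direct sums of copies
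of $R^\vee$, and the endomorphisms of $R^\vee$ are the right multiplications by
elements of $R$. So the value at $R^\vee$ of a linear functor from $\I$ to
vector spaces is a right $R$-module, and natural transformations of such
functors correspond bijectively to homomorphisms of these modules. The functor
$\Hom(X,?)$ has the value $X^\vee$. This gives (a), since $X\mapsto X^\vee$ is
fully faithful. It also gives (b), since both sides of \eqref{pairing} have the
value $D^\vee$.
\end{proof}

\section{Construction of the tensor isomorphism}
\label{construction}

A right move followed by a left move defines the \emph{rotation}
\[
r_{X,V}:\ \Hom(X\ot V,\be)\cong\Hom(X,V^*)\cong\Hom(V^{**}\ot X,\be).
\]
It satisfies $r_{X,V\ot W}=r_{W^{**}\ot X,V}\circ r_{X\ot V,W}$. Indeed, by
(ii) the left hand side consists of the right moves of $W$ and $V$, followed by
the left moves of $W^*$ and $V^*$. The right hand side consists of the same
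four moves with the middle two interchanged, and these commute by (i).

For $I\in\I$, the objects $I\ot V$ and $V^{**}\ot I$ are injective. So
\eqref{pairing} turns the inverse transpose of $r_{I,V}$ into an isomorphism
\[
t_{I,V}:\ \Hom(D,I\ot V)\longrightarrow\Hom(D,V^{**}\ot I),
\]
natural in $I$ and $V$. Taking inverse transposes preserves composition, so
\begin{equation}
\label{cyclic}
t_{I,V\ot W}=t_{W^{**}\ot I,V}\circ t_{I\ot V,W}.
\end{equation}

\begin{proposition}
\label{sigma}
There is a natural isomorphism $\sigma_V:V^{****}\ot D\to D\ot V$ such that
$\sigma_\be=\id_D$ and
\begin{equation}
\label{mult}
\sigma_{V\ot W}=(\sigma_V\ot\id_W)\circ(\id_{V^{****}}\ot\sigma_W).
\end{equation}
\end{proposition}

\begin{proof}
The isomorphism
\begin{equation}
\label{chain}
\begin{split}
\Hom(D\ot V,I)&\cong\Hom(D,I\ot V^*)\\
&\xrightarrow{\ t_{I,V^*}\ }\Hom(D,V^{***}\ot I)\cong\Hom(V^{****}\ot D,I)
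\end{split}
\end{equation}
is natural in $I\in\I$ and $V\in\C$. By Lemma~\ref{yoneda}(a) it is composition
with a unique isomorphism $\sigma_V$, which is natural in $V$.

To prove \eqref{mult}, consider the following diagram, whose rows are instances
of \eqref{move}:
\[
\xymatrix@C=2.5em{
\Hom(D\ot V\ot W,\,I)\ar[r]^-{\sim}\ar[d]_{?\circ(\sigma_V\ot\id)}
&\Hom(D,\,I\ot W^*\ot V^*)\ar[d]^{t_{I\ot W^*,V^*}}\\
\Hom(V^{****}\ot D\ot W,\,I)\ar[r]^-{\sim}\ar[d]_{?\circ(\id\ot\sigma_W)}
&\Hom(D,\,V^{***}\ot I\ot W^*)\ar[d]^{t_{V^{***}\ot I,W^*}}\\
\Hom(V^{****}\ot W^{****}\ot D,\,I)\ar[r]^-{\sim}
&\Hom(D,\,W^{***}\ot V^{***}\ot I).}
\]
By (i) and (ii), the rows can be computed one factor at a time. If we move $W$
first, then by naturality of \eqref{move} the upper square becomes the
definition of $\sigma_V$, for the injective object $I\ot W^*$. If we move
$V^{****}$ first, the lower square becomes the definition of $\sigma_W$, for
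the injective object $V^{***}\ot I$. So both squares commute. By
\eqref{cyclic} the right column is $t_{I,(V\ot W)^*}$, and therefore the left
column is composition with $\sigma_{V\ot W}$. Lemma~\ref{yoneda}(a) now gives
\eqref{mult}. Taking $V=W=\be$ shows that the isomorphism $\sigma_\be$ is
idempotent, so it is the identity.
\end{proof}

\begin{proposition}
\label{invertible}
The object $D$ is invertible.
\end{proposition}

\begin{proof}
Two right moves and \eqref{pairing} give, naturally in $I\in\I$ and $V\in\C$,
\begin{equation}
\label{half}
\Hom(D\ot V,I)\cong\Hom(D,I\ot V^*)\cong\Hom(I\ot V^*,\be)^\vee
\cong\Hom(I,V^{**})^\vee.
\end{equation}
The left hand side is exact in $V$. Hence $I$ is projective, and so ${}^*I$ is
injective. Now use \eqref{half} for $V={}^*D$, and then \eqref{pairing} for the
object ${}^*I$:
\[
\Hom(D\ot{}^*D,\,I)\cong\Hom(I,D^*)^\vee\cong\Hom(D,{}^*I)^\vee
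\cong\Hom({}^*I,\be)\cong\Hom(\be,I).
\]
These isomorphisms are natural in $I$, so $D\ot{}^*D\cong\be$ by
Lemma~\ref{yoneda}(a). The isomorphism $\sigma_{{}^*D}$ then gives
$D^{***}\ot D\cong\be$ as well.
\end{proof}

Thus $D\ot{}?$ is an equivalence, and the counit $\ev_D$ and unit $\coev_D$ of
its adjunction with $D^*\ot{}?$ are isomorphisms. As usual, we put $D^{-1}=D^*$
and regard $D\ot{}?\ot D^{-1}$ as a tensor functor by means of
$\id\ot\ev_D\ot\id$ and $\coev_D$.

\begin{theorem}
\label{main}
For every finite tensor category $\C$ there is an isomorphism of tensor
functors
\[
\delta:\ ?^{**}\longrightarrow D\ot{}^{**}?\ot D^{-1}.
\]
\end{theorem}

\begin{proof}
Define a natural isomorphism by
\[
\delta_V:\ V^{**}\xrightarrow{\ \id\ot\coev_D\ }V^{**}\ot D\ot D^*
\xrightarrow{\ \sigma_{{}^{**}V}\ot\id\ }D\ot{}^{**}V\ot D^*.
\]
Then $\delta_\be=\coev_D$. The zigzag identity for $D$ and \eqref{mult} give
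\begin{multline*}
(\id\ot\ev_D\ot\id)\circ(\delta_V\ot\delta_W)\\
=(\sigma_{{}^{**}V}\ot\id\ot\id)\circ(\id\ot\sigma_{{}^{**}W}\ot\id)
\circ(\id\ot\id\ot\coev_D)=\delta_{V\ot W}.\qedhere
\end{multline*}
\end{proof}

\begin{remark}
In the language of \cite{FSS}, $D$ is the value at $\be$ of the left exact
Nakayama functor $\Hom_R(R^\vee,?)$, and \eqref{half} amounts to their result
that this functor sends $V^{**}$ to $D\ot V$.
\end{remark}

\section{Comparison with \cite{ENO} and \cite{EO}}
\label{comparison}

It remains to match Definition~\ref{defD} with the earlier definitions. As in
those papers, let $k$ be algebraically closed.

Write $\C^{\op}$ for $\C$ with the reversed tensor product, and let $A$ be the
object of the Deligne product $\C\boxtimes\C^{\op}$ determined by a natural
isomorphism
\begin{equation}
\label{defA}
\Hom(X\boxtimes Y,A)\cong\Hom(X\ot Y,\be).
\end{equation}
In \cite[Definition 3.1]{ENO}, the distinguished invertible object is the
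object $D_0$ for which $(D_0\boxtimes\be)\ot A$ and $A^*$ are isomorphic as
modules over the algebra $A$. We need only the underlying isomorphism of
objects. We also use the standard description of the Deligne product
\cite[Section 5]{D}: for finite dimensional algebras $R_1$ and $R_2$, the
product of their module categories is the module category of $R_1\ot_kR_2$,
with $\boxtimes$ given by $\ot_k$.

\begin{proposition}
\label{sameD}
If $D_0\in\C$ satisfies $(D_0\boxtimes\be)\ot A\cong A^*$, then $D_0\cong D$.
\end{proposition}

\begin{proof}
By \eqref{move}, \eqref{defA} and the hypothesis we have, naturally in
$X\in\C$,
\begin{align*}
\Hom(X^{**},D_0)&\cong\Hom((D_0^*\ot X^{**})\boxtimes\be,\,A)
\cong\Hom(X^{**}\boxtimes\be,\,(D_0\boxtimes\be)\ot A)\\
&\cong\Hom(X^{**}\boxtimes\be,\,A^*)\cong\Hom(A,\,X^*\boxtimes\be).
\end{align*}
To compute the last space, identify the first factor of $\C\boxtimes\C^{\op}$
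with right $R$-modules by the equivalence $X\mapsto({}^*X)^\vee$. Then
$\C\boxtimes\C^{\op}$ becomes the category of $R$-bimodules, with
$X\boxtimes Y=Y\ot_k({}^*X)^\vee=\Hom_k({}^*X,Y)$. We have
\[
\Hom(X\boxtimes Y,R^\vee)\cong\big(({}^*X)^\vee\ot_RY\big)^\vee
\cong\Hom(Y,{}^*X)\cong\Hom(X\ot Y,\be).
\]
Comparing this with \eqref{defA} on the free bimodule $R\ot_kR$ gives
$A\cong R^\vee$. The tensor--Hom adjunction now yields
\begin{align*}
\Hom(A,\,X^*\boxtimes\be)&\cong\Hom_{R\text{-}R}(R^\vee,\Hom_k(X,\be))\\
&\cong\Hom_R(X,\Hom_R(R^\vee,\be))=\Hom(X,D)\cong\Hom(X^{**},D^{**}).
\end{align*}
So $D_0\cong D^{**}$ by the Yoneda lemma. Finally, $D^{**}\cong D$ because $D$
is invertible.
\end{proof}

Hence Theorem~\ref{main} is precisely \cite[Theorem 3.3]{ENO}. In \cite{EO} the
unit object is simple, and the distinguished object is defined through its
projective cover. That description, which is \cite[Theorem 6.1]{ENO}, follows
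at once from \eqref{pairing}.

\begin{corollary}
If $\be$ is simple, then its projective cover $P$ is the injective hull of $D$.
\end{corollary}

\begin{proof}
The object $P^*$ is injective, so $P={}^*(P^*)$ is injective by the proof of
Proposition~\ref{invertible}. By \eqref{pairing},
$\Hom(D,P)\cong\Hom(P,\be)^\vee\neq0$. Since $D$ is invertible, it is simple,
and so it embeds in the indecomposable injective object $P$.
\end{proof}

\end{document}
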